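# A short proof of the pair-degree threshold for Hamilton 2-cycles in 5-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Sun and Wang proved that the asymptotic minimum pair-degree threshold for Hamilton 2-cycles in 5-uniform hypergraphs is 91/216. We give a short, elementary, self-contained proof. Its main step grows a single path greedily, using a potential function to preserve the degree condition on the unused vertices. No regularity lemma, tiling theorem, reservoir or lattice argument is needed.

## 1. Introduction

A *5-graph* is a 5-uniform hypergraph $H$, and $\delta_2(H)$ is the least number of edges containing a pair of vertices. A *2-cycle* is a cyclic sequence $v_1\dots v_{3j}$ of distinct vertices in which every set $\{v_{3i+1},\dots,v_{3i+5}\}$ is an edge, with indices taken modulo $3j$. It is *Hamilton* if it contains every vertex. Put
$$\tau=\frac{91}{216}=1-\Big(\frac56\Big)^3>0.42 .$$

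**Theorem** (Han, Sun and Wang [6]). *For every $\eta>0$ and every sufficiently large $n$ divisible by 3, every $n$-vertex 5-graph $H$ with $\delta_2(H)\ge(\tau+\eta)\binom n3$ has a Hamilton 2-cycle. The constant $\tau$ is best possible.*

This is the main theorem of [6], written there as $h_2^2(5)=91/216$.

**Previous work.** The proof in [6] relies on several other papers. To cover most vertices, it uses the regularity-based path cover lemma and the fractional tiling reductions of Gan, Han, Sun and Wang [3]. The constant $\tau$ comes from an extremal theorem on tilings of 3-graphs, which is the subject of a separate paper [5]. The cycle is completed with a reservoir and lattice-based absorption, using a partition lemma from [4] and a gadget from [7].

More recently, Lang and Sanhueza-Matamala [8] developed a general framework that avoids regularity and absorption. It reduces such problems to connectivity and fractional tiling conditions. A proof by that route would have to verify those conditions, and would rest on the blow-up cover and allocation machinery behind the framework.

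**What is new.** The theorem is known, and our contribution is its proof. There are three simplifications.

1. A greedy argument (Lemma 5) replaces the regularity lemma, the path cover lemma and the reservoir. Its only input is that, for any vertex weights, a path can be extended by vertices whose mean weight is at most slightly above average (Lemma 4).
2. An inequality for three random variables (Lemma 3) replaces the tiling theorem. It is a special case of a known inequality, and we prove it directly by comparing two volumes.
3. One explicit 26-vertex configuration absorbs any triple outside a small exceptional set (Lemma 6). This replaces the reachability partition and the lattice argument.

Besides the inequalities of Markov and Jensen, we use only two textbook facts without proof.

* **Chernoff's bound.** A binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.
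* **The Loomis–Whitney inequality** [10]. If $A$ is a finite set of ordered triples, then $|A|^2$ is at most the product of the sizes of its three projections onto two coordinates.

## 2. Notation and two standard lemmas

Throughout, $H$ is a 5-graph on a set $V$ of $n$ vertices. A *path* is a sequence $v_1\dots v_{3j+2}$ of distinct vertices in which $\{v_{3i+1},\dots,v_{3i+5}\}$ is an edge for $0\le i<j$. Its *ends* are the pairs $v_1v_2$ and $v_{3j+1}v_{3j+2}$. We allow $j=0$, so a single pair is a path.

For a pair $p\subseteq V$ and a nonempty set $U\subseteq V$, define
$$L_p(U)=\{(x,y,z)\in U^3: p\cup\{x,y,z\}\text{ is an edge}\},$$
$$d_p(U)=\frac{|L_p(U)|}{|U|^3},\qquad d(U)=\min_p d_p(U).$$
The minimum is over *all* pairs of $V$, including those outside $U$. For $S\subsetneq U$, at most $3|S||U|^2$ triples of $U^3$ meet $S$, so
$$d(U\setminus S)\ge d(U)-3|S|/|U|. \tag{1}$$

A *box* of type $(t_1,\dots,t_5)$ is a product $V_1\times\dots\times V_5$ of disjoint sets with $|V_i|=t_i$. The first lemma is the counting form of a theorem of Erdős [2].

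**Lemma 1.** *Fix $c>0$ and positive integers $t_1,\dots,t_5$. If $m=|U|$ is large, then every $E\subseteq U^5$ with $|E|\ge cm^5$ contains $\Omega(m^{t_1+\dots+t_5})$ boxes of type $(t_1,\dots,t_5)$.*

*Proof.* Choose $t_i$ vertices for the $i$th class, all independently and uniformly from $U$. Let $\rho(t_1,\dots,t_5)$ be the probability that the product of the classes lies in $E$. Thus $\rho(1,\dots,1)\ge c$.

Given the other four classes, the vertices of class $i$ meet their requirements independently and with equal probability. By Jensen's inequality, raising the $i$th argument of $\rho$ from $1$ to $t_i$ therefore gives at least the $t_i$th power of the previous value. Hence $\rho(t_1,\dots,t_5)\ge c^{t_1\cdots t_5}$. The probability of a repeated vertex is $O(1/m)$. ∎

The next lemma follows the connecting argument of [6], with Loomis–Whitney in place of Kruskal–Katona.

**Lemma 2.** *If $|U|\ge200$ and $d(U)\ge0.4$, then for any disjoint pairs $p,q\subseteq V$ there are $x,y,z,x'\in U$ such that $p\,x\,yz\,x'\,q$ is a path.*

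*Proof.* Let $m=|U|$. Let $G_p$ be the set of $(y,z)\in U^2$ such that $(x,y,z)\in L_p(U)$ for at least four vertices $x$. All but at most $9m^2$ triples of $L_p(U)$ have all three projections in $G_p$. By Loomis–Whitney,
$$|G_p|^3\ge(0.4m^3-9m^2)^2\ge(0.355\,m^3)^2>m^6/8 .$$
So $|G_p|>m^2/2$, and likewise $|G_q|>m^2/2$. Take $(y,z)\in G_p\cap G_q$. Choose $x\notin q$ with $(x,y,z)\in L_p(U)$, and then $x'\notin p\cup\{x\}$ with $(x',y,z)\in L_q(U)$. ∎

## 3. Extending a path by light vertices

The constant $\tau$ comes from the following special case of an inequality of Samuels [15]. See [9, 11] for recent proofs for any number of variables.

**Lemma 3.** *Let $X,Y,Z$ be independent copies of a nonnegative random variable with finitely many values and mean $\nu$. Then $\mathbb P(X+Y+Z\le6\nu)\ge(5/6)^3$.*

*Proof.* The case $\nu=0$ is trivial, so rescale to $\nu=1/6$. Represent the variable as $\varphi(x)$, where $x$ is uniform in $[0,1]$ and $\varphi\ge0$ is nonincreasing. Call $(x,y,z)\in[0,1]^3$ *good* if $\varphi(x)+\varphi(y)+\varphi(z)\le1$. Increasing or permuting coordinates preserves goodness. We show that the good set has at least the volume of the cube $K=[\frac16,1]^3$.

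The points $x\in[0,\frac16]$ for which $(x,\frac12,\frac12)$ is not good form an initial interval, possibly empty. Let $u$ be its length, and put $r=\frac16-u$. Cut $[0,\frac12]$ into consecutive intervals of lengths $u,r,r,r,2u$. On each of the last four, bound $\varphi$ below by its value at the right endpoint. This gives
$$u+r=\int_0^1\varphi\ \ge\ \int_0^u\big(\varphi(x)+2\varphi(\tfrac12)\big)\,dx+r\big(\varphi(\tfrac16)+\varphi(\tfrac16+r)+\varphi(\tfrac16+2r)\big).$$
The integral on the right is at least $u$, and exceeds $u$ if $u>0$. It follows that $r>0$ and that $(\frac16,\frac16+r,\frac16+2r)$ is good.

A point of $K$ that is not good must therefore have two coordinates below $\frac16+r$, or all three below $\frac16+2r$. Since $r\le\frac16$, these points have volume at most
$$3r^2+8r^3\le\big(\tfrac12+\tfrac29\big)r<\tfrac34r .$$
On the other hand, every point with one coordinate in $(u,\frac16)$ and the other two in $[\frac12,1]$ is good and lies outside $K$. These points have volume $\frac34r$. ∎

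We apply this to the edges through two vertices of small weight. The idea comes from the work of Alon, Frankl, Huang, Rödl, Ruciński and Sudakov [1] on fractional matchings.

**Lemma 4.** *For all $\eta,\varepsilon\in(0,1)$ there is a positive integer $s$ such that the following holds whenever $|U|$ is sufficiently large and $d(U)\ge\tau+\eta$. Let $p$ be a pair disjoint from $U$, and let $w:U\to[0,1]$ have average $\mu$. Then there is a sequence $S$ of $s$ vertices of $U$ such that $pS$ is a path and*
$$\sum_{v\in S}w(v)\le(\mu+2\varepsilon)s .$$

*Proof.* Let $m=|U|$. Let $A$ consist of $\lceil\varepsilon m\rceil$ vertices of smallest weight, and let $a$ be the largest weight in $A$. Put $g=\max(w-a,0)$, and let $\nu$ be the average of $g$ on $U$. We have $w\le a+g\le1$, and $w=a+g$ at all but at most $\varepsilon m$ vertices. Hence $a+\nu\le\mu+\varepsilon$.

Let $E$ be the set of tuples $(u,v,x,y,z)\in A^2\times U^3$ that form an edge and satisfy
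$$g(x)+g(y)+g(z)\le6\nu .$$
By Lemma 3, this inequality fails for at most $\tau m^3$ triples. So each choice of distinct $u,v\in A$ extends to at least $\eta m^3$ members of $E$, and $|E|\ge\varepsilon^2\eta m^5/2$.

Put $t=\lceil1/\varepsilon\rceil$. By Lemma 1, $E$ contains a box of type $(2t,t,t,t,t)$. Write its classes as $\{u_i,u_i'\}$, $\{v_i\}$, $\{x_i\}$, $\{y_i\}$, $\{z_i\}$, where $i$ runs from $1$ to $t$. List its vertices as
$$(v_1x_1\,u_1\,y_1z_1\,u_1')\ (v_2x_2\,u_2\,y_2z_2\,u_2')\ \cdots\ (v_tx_t\,u_t\,y_tz_t\,u_t').$$
Each bracket has weight at most $6a+6\nu\le6(\mu+\varepsilon)$, and deleting the last vertex $u'_t$ leaves a path $Q$.

By (1) and Lemma 2, we can join $p$ to the first end of $Q$ through four vertices of $U\setminus V(Q)$. Let $S$ be these four vertices followed by $Q$. Then $S$ has $s=6t+3$ vertices and weight at most $6t(\mu+\varepsilon)+4\le(\mu+2\varepsilon)s$. ∎

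## 4. Growing an almost spanning path

We weight each unused vertex by how much the pairs of low degree depend on it, and then extend the path by light vertices. Exponential potentials of this kind are familiar from derandomization [12, 16].

**Lemma 5.** *Let $\eta,\alpha\in(0,1)$ and let $n$ be sufficiently large. Let $P$ be a path such that $U_0=V\setminus V(P)$ satisfies $|U_0|\ge\alpha n$ and $d(U_0)\ge\tau+2\eta$. Then $P$ is an initial segment of a path whose set $U$ of unused vertices satisfies*
$$\alpha n/2\le|U|\le\alpha n\qquad\text{and}\qquad d(U)\ge\tau+\eta .$$

*Proof.* Take $s$ from Lemma 4 with $\varepsilon=\alpha\eta/12$. All implicit constants below depend only on $\alpha$ and $\eta$. Put $\lambda=\sqrt n$ and
$$\Phi(U)=\sum_{p}e^{-\lambda d_p(U)},$$
where the sum is over all pairs of $V$.

*One step.* Suppose that the current set $U$ of unused vertices has size $m>\alpha n$ and satisfies $d(U)\ge\tau+\eta$. For $v\in U$, let $w_p(v)$ be the proportion of $(y,z)\in U^2$ with $(v,y,z)\in L_p(U)$. The average of $w_p$ on $U$ is $d_p(U)$.

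For any $s$-set $S\subseteq U$, only $O(m)$ triples of $U^3$ have two or more coordinates in $S$. Hence
$$|L_p(U\setminus S)|=m^3d_p(U)-3m^2\sum_{v\in S}w_p(v)+O(m).$$
Dividing by $(m-s)^3=m^3\big(1-3s/m+O(m^{-2})\big)$ gives
$$d_p(U)-d_p(U\setminus S)=\frac3m\sum_{v\in S}\big(w_p(v)-d_p(U)\big)+O(n^{-2}). \tag{2}$$
In particular, this difference is $O(1/n)$.

The numbers $\pi_p=e^{-\lambda d_p(U)}/\Phi(U)$ sum to 1. So $w=\sum_p\pi_pw_p$ takes values in $[0,1]$ and has average $\mu=\sum_p\pi_pd_p(U)$. By (2) and the expansion $e^x=1+x+O(x^2)$,
$$\frac{\Phi(U\setminus S)}{\Phi(U)}=\sum_p\pi_p\,e^{\lambda(d_p(U)-d_p(U\setminus S))}=1+\frac{3\lambda}m\sum_{v\in S}\big(w(v)-\mu\big)+O(1/n).$$
Apply Lemma 4 to $w$ and the last end of the current path, and append the resulting sequence $S$. The last sum is then at most $2\varepsilon s$. Since $m>\alpha n$, we obtain
$$\Phi(U\setminus S)\le\Phi(U)\exp\Big(\frac{\lambda\eta s}{2n}+O(1/n)\Big). \tag{3}$$

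*Iteration.* There are at most $n/s$ steps, and $\Phi(U_0)\le n^2e^{-\lambda(\tau+2\eta)}$. By (3), the unused set $U$ after any step satisfies
$$e^{-\lambda d(U)}\le\Phi(U)\le n^2e^{-\lambda(\tau+2\eta)}\,e^{\lambda\eta/2+O(1)}\le e^{-\lambda(\tau+\eta)},$$
because $\lambda=\sqrt n$ and $n$ is large. Thus the condition $d(U)\ge\tau+\eta$ persists, and we can continue until $\alpha n-s<|U|\le\alpha n$. ∎

## 5. An absorbing path

We use the absorbing method of Rödl, Ruciński and Szemerédi [14]. As in [6, 13], the vertices to be absorbed are first swapped for more convenient ones. These are then inserted into a path inside a complete 5-partite subgraph, as in [7]. Our insertion takes two vertices from one class and one from another. Only two classes have to be prescribed, which is exactly what a pair-degree condition allows.

**Lemma 6.** *For every $\eta\in(0,1)$ there is $\alpha\in(0,\frac12)$ such that the following holds for large $n$. If $d(V)\ge\tau+3\eta$, then $H$ has a path $P$ on at most $\eta n/3$ vertices with this property: for every $W\subseteq V\setminus V(P)$ with $|W|\le\alpha n$ and $3\mid|W|$, some path with the same ends as $P$ has vertex set $V(P)\cup W$.*

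*Proof.* Put $\gamma=\eta/600$. All implicit constants below depend only on $\eta$.

**Step 1: exceptional vertices.** Let $N(v)$ be the set of tuples in $V^4$ that form an edge with $v$. Then $|N(v)|\ge(n-1)\tau n^3\ge0.42n^4$. Call a tuple *rich* if it lies in $N(v)$ for at least $\gamma n$ vertices $v$, and let $R(v)$ be the set of rich tuples in $N(v)$. Since $\sum_v|N(v)\setminus R(v)|\le\gamma n^5$, the set
$$B=\{v:|R(v)|<0.4n^4\}$$
has at most $50\gamma n$ vertices.

**Step 2: absorbers.** An *absorber* for a 3-set $T$ is a list of four disjoint paths that avoid $T$, have $5,5,5,11$ vertices respectively, and satisfy the following condition: their vertices together with $T$ can be partitioned into four paths with the same respective ends. We regard an absorber as an element of $V^{26}$. We claim that, for some $c=c(\eta)\in(0,1)$, every 3-set $T\subseteq V\setminus B$ has at least $cn^{26}$ absorbers.

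Write $T=\{x,y,z\}$. The subsets $R(x),R(y),R(z)$ of $V^4$ have total size at least $1.2n^4$. So two of them, say $R(x)$ and $R(y)$, share at least $n^4/15$ tuples. Put
$$F_1=R(x)\cap R(y),\qquad F_2=R(z),$$
$$X_i=\{v:|N(v)\cap F_i|\ge\gamma n^4/30\}\qquad(i=1,2).$$
Richness gives $\sum_v|N(v)\cap F_i|\ge\gamma n^5/15$, so $|X_i|\ge\gamma n/30$.

By the degree condition, $\Omega(n^5)$ tuples of $X_1\times X_2\times V^3$ form edges. By Lemma 1, this set of tuples contains $\Omega(n^{14})$ boxes $V_1\times\dots\times V_5$ of type $(4,3,2,2,3)$. In such a box, consider the following two patterns, where a digit $i$ stands for a vertex of $V_i$:
$$25\ \ 1\ \ 34\ \ 1\ \ 25\ \ 1\ \ 34\ \ 2\ \ 15,$$
$$25\ \ 4\ \ 13\ \ 5\ \ 24\ \ 3\ \ 15.$$
Both describe paths, since each consecutive group "pair, single, pair" contains all five digits. The first uses the whole box. The second has the same end digits, and its class counts are $(2,2,2,2,3)$. So there are distinct $x',y'\in V_1$ and $z'\in V_2$, and paths $Q^+$ and $Q$ with the same ends, such that $Q^+$ spans the box and
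$$V(Q)=V(Q^+)\setminus\{x',y',z'\}.$$

As $x'\in X_1$, there are $\Omega(n^4)$ tuples $(f_1,f_2,f_3,f_4)\in N(x')\cap F_1$. For each of them, both $f_1f_2\,x'\,f_3f_4$ and $f_1f_2\,x\,f_3f_4$ are paths. In the same way there are $\Omega(n^4)$ one-edge paths whose middle vertex $y'$ can be replaced by $y$. Using $F_2$, there are $\Omega(n^4)$ whose middle vertex $z'$ can be replaced by $z$.

Listing three such one-edge paths followed by $Q$ gives $\Omega(n^{14+12})$ elements of $V^{26}$. Only $O(n^{25})$ of these repeat a vertex or meet $T$. Each of the others is an absorber: replace $x',y',z'$ by $x,y,z$ in the one-edge paths, and replace $Q$ by $Q^+$. This proves the claim.

**Step 3: disjoint absorbers.** Put $\beta=\min(\gamma,c/10^4)$, and sample $M=\lfloor\beta n\rfloor$ elements of $V^{26}$ independently and uniformly. By Chernoff's bound, with probability at least $1-n^3e^{-cM/8}$ every 3-set in $V\setminus B$ has at least $cM/2$ absorbers among the samples.

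The expected number of samples that share a vertex with another sample is at most $26^2M^2/n\le cM/8$. By Markov's inequality, there are at most $cM/4$ such samples with probability at least $1/2$.

Fix an outcome with both properties. Discard the samples that meet another sample, and those that are not absorbers. We are left with at most $\gamma n$ disjoint absorbers, including at least $cM/4$ for each 3-set in $V\setminus B$.

**Step 4: the path.** Split the vertices of $B$ that lie in none of these absorbers into pairs, adding one unused vertex if their number is odd. Join these pairs and all the paths of the absorbers, one after another, into a single path $P$. For each join, apply Lemma 2 to the set of vertices not yet used. Each join adds four vertices, so the total number of vertices used is at most
$$(26+16)\gamma n+6(25\gamma n+1)\le200\gamma n=\eta n/3 .$$
By (1), the hypotheses of Lemma 2 hold at every join.

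Put $\alpha=c\beta/2$, and let $W$ be as in the statement. Since $B\subseteq V(P)$, the set $W$ avoids $B$. Split $W$ into triples. There are at most $\alpha n/3\le cM/4$ of them, so we can greedily give each its own absorber in $P$. Make the corresponding replacements of subpaths. Every replaced subpath keeps its ends, so the result is a path on $V(P)\cup W$ with the same ends as $P$. ∎

## 6. Proof of the theorem

**Upper bound.** After renaming $\eta$, we may assume that $\delta_2(H)\ge(\tau+4\eta)\binom n3$ with $0<\eta<1$. For large $n$ this gives $d(V)=6\delta_2(H)/n^3\ge\tau+3\eta$.

Take $\alpha$ and $P$ from Lemma 6. The set $U_0=V\setminus V(P)$ has more than $\alpha n$ vertices, and $d(U_0)\ge\tau+2\eta$ by (1). Lemma 5 extends $P$ to a path whose unused set $U$ satisfies $\alpha n/2\le|U|\le\alpha n$ and $d(U)\ge\tau+\eta$. By Lemma 2, four vertices of $U$ close this path into a 2-cycle $C$.

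The set $W=V\setminus V(C)$ has at most $\alpha n$ vertices. Its size is divisible by 3, since both $n$ and $|V(C)|$ are. Replacing $P$ in $C$ by a path on $V(P)\cup W$ with the same ends gives a Hamilton 2-cycle.

**Lower bound.** We use the standard construction, as in [6, 7]. Fix a set $A$ of $\lceil n/6\rceil-1$ vertices, and let the edges be all 5-sets meeting $A$. Then
$$\delta_2(H)=\binom{n-2}3-\binom{n-2-|A|}3=(\tau+o(1))\binom n3 .$$
A Hamilton 2-cycle has $n/3$ edges, and each vertex lies in at most two of them. Every edge meets $A$ and $2|A|<n/3$, so there is no such cycle. ∎
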